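\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage{fullpage}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\gf}{\mathbb{K}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\Np}{\mathscr{N}_{\gamma,\nu}^{+}}
\newcommand{\cotimes}{\mathbin{\hat{\otimes}}}
\newcommand{\dR}{d_{\mathrm{DR}}}
\newcommand{\QGF}{Q^{\mathrm{GF}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\hgt}{ht}

\begin{document}
\title[Wick's formula and the quantum master equation]{Wick's formula and the quantum master equation in noncommutative effective field theory}
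\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Hamilton's theorem that the renormalization group flow defined by stable ribbon graphs is compatible with the noncommutative quantum master equation. The theorem is proved in full, as an identity for arbitrary interactions and for families of gauge-fixing operators. We show that the exponential of the flow is given by Wick's formula, after which Costello's argument from the commutative case applies. The group law for the flow follows from the same formula.
\end{abstract}
\maketitle
{\footnotesize\tableofcontents}

\section{Introduction}

In \cite{NCRGF,NCRBV}, Hamilton carried Costello's theory of effective fields \cite{Cos} over to the noncommutative symplectic geometry of Kontsevich \cite{Kont}. An interaction $I$ is then a series of products of cyclic words, and the renormalization group flow $W(I,P)$ is a sum over connected stable ribbon graphs. At each length scale $L$ there is a quantum master equation $O_L(I)=0$, where
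\[ O_L(I):=(Q-\dR+\Delta_L)I+\tfrac{1}{2}\{I,I\}_L. \]

The result that \cite{NCRBV} singles out as a main theorem, and on which its obstruction theory rests, is its Theorem 5.16. It expresses $O_L(W(I,P(\varepsilon,L)))$ as a sum over graphs in which one vertex carries $O_\varepsilon(I)$ and the others carry $I$. In particular, solutions at scale $\varepsilon$ flow to solutions at scale $L$. The purpose of this paper is to give a simpler proof of that theorem, which appears below as Theorem \ref{thm_main}. We take definitions from \cite{NCRGF,NCRBV}, but none of their results. The one result we quote is the standard theorem on heat kernels, which is needed even to make the statement.

\subsection{Background}

\subsubsection{Proofs by comparison of graphs}

The proof in \cite[\S 5.2.2]{NCRBV} rewrites both sides as sums over graphs with a distinguished vertex or edge, treating separating and nonseparating edges in turn. It then passes to a third kind of object, a graph with a one-edge graph inserted at a vertex, through an equivalence of categories taken from Theorem 3.24 of \cite{NCRGF}. Each kind of object has its own Feynman amplitudes, and each change of summation has its own count of symmetry factors. Earlier, Barannikov \cite{BarSolve} had shown, also by following a distinguished edge, that sums over ribbon graphs and stable ribbon graphs produce solutions to the noncommutative master equation in finite dimensions.

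\subsubsection{Proofs by exponentiation}

No such comparison is needed in the commutative case. There Wick's formula writes $\exp(W/\hbar)$ as a heat operator applied to $\exp(I/\hbar)$, and that operator intertwines the differentials at the two scales. This is Costello's argument \cite[\S 2.3, \S 5.9]{Cos}; see \cite[\S 4]{JPZ} for a recent account. The calculation in Section \ref{sec_QME} is his. The exponential form of the noncommutative master equation is also known. It appears in \cite{BarSolve}, and Doubek, Jur\v{c}o, Peksov\'a and Pulmann \cite{DJPP} establish it for modular operads with a nondegenerate connected sum, using stability to make the exponential converge, as we do.

What has to be supplied is Wick's formula for Hamilton's flow. The obstacle is the bookkeeping of genus and boundary components, which is governed by a list of rules for contracting edges.

\subsubsection{Permutations}

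Two devices remove this bookkeeping. First, Euler's formula lets us trade the genus for a quantity that is additive over vertices. Second, we record a product of cyclic words by a permutation, and when two letters are contracted we keep their places in it as blanks. Every contraction rule then becomes multiplication by a transposition. Both devices come from the theory of matrix integrals \cite{BIZ,tHooft}, and the description of edge contraction in stable ribbon graphs by permutations is due to Barannikov \cite{BarMod}. Our contribution is to notice that together they reduce Hamilton's theorem to the classical proof of Wick's formula, cf. \cite{BIZ,GetKap}. The only counting that remains is the exponential formula for connected components and one use of the orbit-stabilizer theorem.

\subsection{Layout of the paper}

Section \ref{sec_defs} sets out the definitions that enter the theorem, together with the usual homotopy formula for the propagator. Section \ref{sec_Wick} proves Wick's formula, and Section \ref{sec_QME} deduces the theorem.

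\subsection{Notation and conventions}

The ground field $\gf$ is $\mathbb{R}$ or $\mathbb{C}$. Spaces are $\mathbb{Z}$-graded, commutators are graded, and the Koszul sign rule is in force. We write $\cotimes$ for the completed projective tensor product and $\E^\dag$ for the strong dual of $\E$. The tensor power of $\E$ with factors indexed by a finite set $Y$ is $\E(\!(Y)\!)$. Our operations on tensors are continuous, so they may be defined and compared on decomposable tensors. Throughout, $(\A,\dR)$ is the de Rham algebra of a parameter manifold with corners, such as a simplex. Permutations are composed from right to left, and $\tau_e$ is the transposition of a two-element set $e$.

\section{The flow and the master equation} \label{sec_defs}

In this section we recall what we need from Sections 2, 4 and 5 of \cite{NCRBV}.

\subsection{Free theories}

\begin{defi}
A \emph{free BV-theory} is the space $\E$ of smooth sections of a graded vector bundle on a compact manifold, equipped with:
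\begin{itemize}
\item a pairing $\langle-,-\rangle$ of degree $-1$, obtained by integrating a density-valued pairing that is skew-symmetric and nondegenerate on each fiber;
\item a differential operator $Q$ of degree one such that $Q^2=0$ and $\langle Qs,s'\rangle=-(-1)^{|s|}\langle s,Qs'\rangle$.
\end{itemize}
A \emph{family of gauge-fixing operators} is an $\A$-linear self-adjoint differential operator $\QGF$ on $\E\cotimes\A$, of degree $-1$ and square zero, such that $[Q,\QGF]$ restricts to a generalized Laplacian at each value of the parameter.
\end{defi}

Write $\partial:=Q+\dR$ for the total differential on $\E^{\cotimes n}\cotimes\A$, and set $H:=[\partial,\QGF]$. Any $K\in\E\cotimes\E\cotimes\A$ acts on $\E\cotimes\A$ by
\[ K\star s:=(-1)^{|K|}(1\cotimes\langle-,-\rangle)(K\otimes s), \]
where the pairing is extended $\A$-linearly. We call $K$ a \emph{kernel} if it is homogeneous and symmetric in $\E$, and a \emph{propagator} if in addition it has degree zero.

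By \cite[Ch.~2 and the appendix to Ch.~9]{BGV}, the heat equation $\frac{\mathrm{d}}{\mathrm{d}t}s_t=-Hs_t$ has a unique solution $s_t=e^{-tH}s$ tending to a given $s\in\E\cotimes\A$ as $t\to0$, and $e^{-tH}=K_t\star$ for a tensor $K_t$ of degree one that is smooth in $t>0$. Put
\[ P(\varepsilon,L):=\int_\varepsilon^L(\QGF\cotimes 1)K_t\,\mathrm{d}t, \qquad \varepsilon,L>0. \]
Since $H$ and $\QGF$ are self-adjoint and commute, $K_t$ is a kernel and $P(\varepsilon,L)$ is a propagator. We need only the following standard property.

\begin{lemma} \label{lem_homotopy}
For all $\varepsilon,L>0$ we have $\partial P(\varepsilon,L)=K_\varepsilon-K_L$.
\end{lemma}

\begin{proof}
The map $K\mapsto K\star$ is injective because the pairing is nondegenerate, and $(\partial K)\star=[\partial,K\star]$ because $Q$ is skew-adjoint. As $\partial^2=0$, the operator $\partial$ commutes with $H$, and hence by uniqueness with $e^{-tH}$. Therefore
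\[ \bigl(\partial P(\varepsilon,L)\bigr)\star=\int_\varepsilon^L[\partial,\QGF e^{-tH}]\,\mathrm{d}t=\int_\varepsilon^L He^{-tH}\,\mathrm{d}t=e^{-\varepsilon H}-e^{-LH}. \qedhere \]
\end{proof}

\subsection{Functionals}

\subsubsection{Tensors}

For a finite set $Y$, let
\[ \T(Y):=\E^\dag(\!(Y)\!)\cotimes\A=\Hom_{\gf}\bigl(\E(\!(Y)\!),\A\bigr). \]
We extend each $\phi\in\T(Y)$ to an $\A$-linear map on $\E(\!(Y)\!)\cotimes\A$, and in a tensor product $\phi\otimes\phi'\in\T(Y\sqcup Y')$ we multiply the coefficients in $\A$. Given a kernel $K$ and a two-element subset $e\subset Y$, define $D\phi\in\T(Y)$ and $\iota^K_e\phi\in\T(Y\setminus e)$ by
\[ D\phi:=(-1)^{|\phi|}\phi\circ\partial-\dR\circ\phi, \qquad (\iota^K_e\phi)(s):=(-1)^{|K||\phi|}\phi(K\otimes s), \]
where $K$ occupies the slots in $e$. The derivation $D$ is the operator written $Q-\dR$ in \cite{NCRBV}. For disjoint $e$ and $e'$ we have
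\begin{equation} \label{eqn_tensor}
[\iota^K_e,\iota^{K'}_{e'}]=0 \qquad\text{and}\qquad [D,\iota^K_e]=-\iota^{\partial K}_e.
\end{equation}
The first identity is the Koszul rule for $K\otimes K'$, and the second is the Leibniz rule for $\partial(K\otimes s)$. If $P$ is a propagator and $\kappa$ is an involution of $Y$, we write $\iota^P_\kappa$ for the product of the commuting operators $\iota^P_e$ over the two-element orbits $e$ of $\kappa$. The identity counts as an involution.

\subsubsection{Cyclic words}

A \emph{cyclic word} $(f_1\cdots f_r)$ is the class of $f_1\otimes\cdots\otimes f_r$ in the cyclic coinvariants of $(\E^\dag)^{\cotimes r}$. The empty word is denoted by $\nu$. The space of graded commutative products of $k$ nonempty words, with $l$ letters in all and coefficients in $\A$, is
\[ \B_{kl}:=\biggl[\,\bigoplus_{\substack{r_1,\ldots,r_k\geq1\\ r_1+\cdots+r_k=l}}\bigl[(\E^\dag)^{\cotimes r_1}\bigr]_{\mathbb{Z}/r_1\mathbb{Z}}\cotimes\cdots\cotimes\bigl[(\E^\dag)^{\cotimes r_k}\bigr]_{\mathbb{Z}/r_k\mathbb{Z}}\biggr]_{\mathbb{S}_k}\cotimes\A. \]
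Thus $\B:=\bigoplus_{j,k,l\geq0}\nu^j\B_{kl}$ is a unital graded commutative algebra, and $D$ acts on it as a derivation.

\begin{defi}
Let $\sigma$ be a permutation of a finite set $X$, let $Y\subset X$, and let $\phi\in\T(Y)$. We call the elements of $X\setminus Y$ \emph{blanks}. The \emph{symbol} $[\sigma,\phi]\in\B$ is the product of one cyclic word for each cycle of $\sigma$, formed by reading the letters of $\phi$ around that cycle and skipping the blanks. A cycle made up of blanks contributes $\nu$.
\end{defi}

The symbols span $\B$, and
\begin{equation} \label{eqn_symbol}
[\sigma,\phi]\,[\sigma',\phi']=[\sigma\sqcup\sigma',\phi\otimes\phi'], \qquad D[\sigma,\phi]=[\sigma,D\phi].
\end{equation}

\begin{defi}
Let $\gamma$ be a variable of degree zero. We give $\gamma^i\nu^j\B_{kl}$ the \emph{height}
\[ \hgt:=4i+2(j+k)+l-4. \]
Let $\Np$ be the direct product of the spaces $\gamma^i\nu^j\B_{kl}$ with $i,j,k,l\geq0$, $j+k>0$ and $\hgt\geq1$. An \emph{interaction} is an element of $\Np$ of degree zero.
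\end{defi}

The condition $\hgt\geq1$ is a rearrangement of the condition $2(2i+j+k-1)+l\geq3$ of \cite{NCRBV}.

\subsubsection{The BV-Laplacian and the bracket}

Two letters $f$ and $f'$ may be removed from a product of cyclic words by one of the rules
\begin{equation} \label{eqn_rules}
(f\,u\,f'\,u')\longmapsto(u)(u'), \qquad (f\,u)(f'\,u')\longmapsto(u\,u'),
\end{equation}
where the strings $u$ and $u'$ may be empty.

\begin{defi}
Let $K$ be a kernel. The operator $\nabla_K$ sums over the unordered pairs of letters lying in the same word. It contracts the pair with $K$, as in $\iota^K_e$, and arranges the remaining letters by the first rule of \eqref{eqn_rules}. The operator $\delta_K$ does the same for pairs lying in different words, using the second rule. The bracket $\{x,y\}_K$ consists of the terms of $\delta_K(xy)$ that take one letter from $x$ and one from $y$. Extend these operations $\gamma$-linearly and set
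\[ \Delta_K:=\nabla_K+\gamma\delta_K, \qquad \Delta_L:=-\Delta_{K_L}, \qquad \{-,-\}_L:=-\{-,-\}_{K_L}. \]
The \emph{scale $L$ quantum master equation} for an interaction $I$ is the vanishing of
\[ O_L(I):=(D+\Delta_L)I+\tfrac{1}{2}\{I,I\}_L. \]
\end{defi}

For kernels of degree one these are the operations of \cite[\S 5.1]{NCRBV}, which go back to \cite{BarMod,Kont,Mov}. We will use them for propagators as well.

\subsection{The renormalization group flow}

\subsubsection{Stable ribbon graphs}

\begin{defi}
A \emph{stable ribbon graph} $\Gamma$, or \emph{graph} for short, has a finite set $V$ of vertices. Each $v\in V$ carries a finite set of half-edges, also denoted by $v$, a permutation $c_v$ of this set with $k(v)$ cycles, and integers $g(v),b(v)\geq0$. We require $b(v)+k(v)>0$ and
\[ \hgt(v):=4g(v)+2\bigl(b(v)+k(v)\bigr)+|v|-4\geq1. \]
Finally, $\Gamma$ has an involution $\kappa$ of the set of all half-edges. Its two-element orbits form the set $E$ of \emph{edges}, and its fixed points are the \emph{legs}. An isomorphism is a pair of bijections, on vertices and on half-edges, that preserves these data; it may permute the legs.
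\end{defi}

Put $c:=\bigsqcup_v c_v$ and let $\#(c\kappa)$ be the number of cycles of $c\kappa$. Suppose that $\Gamma$ is connected, and so in particular nonempty. Contracting an edge changes the cycles at the vertices by the rules \eqref{eqn_rules}, with empty cycles discarded. Contracting every edge leaves a permutation $\bar{c}$ of the legs, whose number of cycles we denote by $k(\Gamma)$. Set
\begin{align}
\label{eqn_genus} g(\Gamma)&:=1-|V|+\tfrac{1}{2}\Bigl(|E|+\sum_v k(v)-\#(c\kappa)\Bigr)+\sum_v g(v), \\
\label{eqn_boundary} b(\Gamma)&:=\#(c\kappa)-k(\Gamma)+\sum_v b(v).
\end{align}
Equation \eqref{eqn_genus} is Euler's formula for the genus of the surface obtained by thickening $\Gamma$, so $g(\Gamma)$ is a nonnegative integer.

\subsubsection{Feynman weights}

Let $I\in\Np$ and let $v$ be a vertex. The \emph{component of $I$ of type $v$} is the part in which $\gamma$ and $\nu$ have exponents $g(v)$ and $b(v)$, and the lengths of the nonempty words are the cycle lengths of $c_v$. It has the form $\gamma^{g(v)}\nu^{b(v)}[c_v,\phi]$, where $\phi\in\T(v)$ is unique as a coinvariant of the centralizer $\Aut(v)$ of $c_v$. Define
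\begin{equation} \label{eqn_vertex}
I(v):=\sum_{z\in\Aut(v)}z\cdot\phi\in\T(v).
\end{equation}

\begin{defi}
Let $I$ be an interaction and $P$ a propagator. For any graph put $I(\Gamma):=\bigotimes_v I(v)$, and for a connected graph put $w_\Gamma(I,P):=[\bar{c},\iota^P_\kappa I(\Gamma)]$. Given a distinguished vertex $v$ and an element $J\in\Np$ of any degree, define $w_{(\Gamma,v)}(I,J;P)$ in the same way with $J(v)$ in place of $I(v)$. Then
\begin{align*}
W(I,P)&:=\sum_{\Gamma}\frac{\gamma^{g(\Gamma)}\nu^{b(\Gamma)}}{|\Aut(\Gamma)|}\,w_\Gamma(I,P), \\
W'(I,J;P)&:=\sum_{(\Gamma,v)}\frac{\gamma^{g(\Gamma)}\nu^{b(\Gamma)}}{|\Aut(\Gamma,v)|}\,w_{(\Gamma,v)}(I,J;P).
\end{align*}
The sums run over isomorphism classes of connected graphs, and of connected graphs with a distinguished vertex. The map $W(-,P)$ is the \emph{renormalization group flow}.
\end{defi}

At most one factor in these tensor products is odd, so their order is immaterial. It will be visible from Lemma \ref{lem_transposition} and its proof that $\bar{c}$ does not depend on the order of contraction and that both sums lie in $\Np$.

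\section{Wick's formula} \label{sec_Wick}

In this section we identify the exponential of the flow. We begin by placing the interactions in an algebra where they can be exponentiated.

\subsection{Trading the genus for the height}

Let $\lambda$ be a variable of degree zero. Extend $D$, $\nabla_K$, $\delta_K$ and $\{-,-\}_K$ from $\B$ to $\B[[\lambda]]$ by $\lambda$-linearity.

\begin{lemma} \label{lem_embed}
The linear map
\[ \Np\longrightarrow\lambda\B[[\lambda]], \qquad \gamma^i\nu^jx\longmapsto\lambda^{4i+2(j+k)+l-4}\,\nu^jx \quad (x\in\B_{kl}) \]
is injective. It respects $D$ and $\{-,-\}_K$, and it carries $\Delta_K$ to $\nabla_K+\delta_K$.
\end{lemma}

\begin{proof}
Only finitely many $(i,j,k,l)$ have a given height, and $i$ is determined by $j$, $k$, $l$ and the height. So the map is well-defined and injective.

A letter adds $1$ to the height, a word (empty or not) adds $2$, and a factor $\gamma$ adds $4$. The operator $D$ changes none of these counts. The operator $\nabla_K$ loses two letters and gains a word, while $\gamma\delta_K$ loses two letters and a word and gains a factor $\gamma$. Hence all three preserve the height. Likewise, $\{x,y\}_K$ has height $\hgt(xy)-4=\hgt(x)+\hgt(y)$.
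\end{proof}

From now on we identify $\Np$ with its image and write $\Delta_K$ for $\nabla_K+\delta_K$ on $\B[[\lambda]]$. All products are taken in $\B[[\lambda]]$. For an interaction $I$, the series $\exp(I)$ converges $\lambda$-adically and is invertible. For a propagator $P$, the operator $\exp(\Delta_P)$ is a finite sum on each coefficient, since $\Delta_P$ lowers the number of letters.

\subsection{Contraction as multiplication by a transposition}

\begin{lemma} \label{lem_transposition}
Let $K$ be a kernel, $P$ a propagator and $I$ an interaction.
\begin{enumerate}
\item For any symbol $[\sigma,\phi]$ with $\phi\in\T(Y)$,
\begin{equation} \label{eqn_Delta}
\Delta_K[\sigma,\phi]=\sum_{e\subset Y,\ |e|=2}[\sigma\tau_e,\iota^K_e\phi].
\end{equation}
\item For a connected graph $\Gamma$, the term $\gamma^{g(\Gamma)}\nu^{b(\Gamma)}w_\Gamma(I,P)$ is equal to
\begin{equation} \label{eqn_term}
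m_\Gamma(P):=\Bigl(\prod_v\lambda^{\hgt(v)}\nu^{b(v)}\Bigr)\bigl[c\kappa,\iota^P_\kappa I(\Gamma)\bigr].
\end{equation}
The same holds with $J\in\Np$ attached to a distinguished vertex.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\{h,h'\}$. For possibly empty strings $u$ and $u'$ we have the identities of permutations
\[ (h\,u\,h'\,u')\,\tau_e=(h'\,u)(h\,u'), \qquad (h\,u)(h'\,u')\,\tau_e=(h'\,u\,h\,u'). \]
Once $h$ and $h'$ are regarded as blanks on the right, these are the two rules \eqref{eqn_rules}, whatever blanks $u$ and $u'$ may already contain. This proves (1).

Applying the same observation to one edge after another shows that $\bar{c}$ is obtained from the cycles of $c\kappa=c\prod_{e\in E}\tau_e$ by skipping everything except the legs. The number of cycles of $c\kappa$ without a leg is therefore $\#(c\kappa)-k(\Gamma)$. By \eqref{eqn_boundary},
\[ \nu^{b(\Gamma)}w_\Gamma(I,P)=\nu^{\sum_v b(v)}\bigl[c\kappa,\iota^P_\kappa I(\Gamma)\bigr]. \]
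The graph has $l=\sum_v|v|-2|E|$ legs, so by \eqref{eqn_genus} and \eqref{eqn_boundary} the height of its term is
\[ 4g(\Gamma)+2\bigl(b(\Gamma)+k(\Gamma)\bigr)+l-4=\sum_v\bigl(4g(v)+2b(v)+2k(v)+|v|-4\bigr)=\sum_v\hgt(v). \]
This proves (2). The tensors at the vertices played no part in the argument, so it applies with a distinguished vertex as well.
\end{proof}

\subsection{The exponential of the flow}

\begin{prop} \label{prop_Wick}
For every interaction $I$, propagator $P$ and element $J\in\Np$,
\begin{align*}
\exp(\Delta_P)\exp(I)&=\exp W(I,P), \\
\exp(\Delta_P)\bigl(J\exp(I)\bigr)&=W'(I,J;P)\,\exp W(I,P).
\end{align*}
\end{prop}

\begin{proof}
Formula \eqref{eqn_term} makes sense for every graph, including disconnected graphs and the empty graph. Summing over all isomorphism classes, put
\[ Z(P):=\sum_\Gamma\frac{m_\Gamma(P)}{|\Aut(\Gamma)|}, \qquad Z'(P):=\sum_{(\Gamma,v)}\frac{m_{(\Gamma,v)}(P)}{|\Aut(\Gamma,v)|}, \]
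where $m_{(\Gamma,v)}$ has $J$ attached to $v$. Every vertex has positive height, and there are finitely many types of vertex of each height. So finitely many graphs contribute to each power of $\lambda$.

By \eqref{eqn_symbol}, $m_\Gamma$ is multiplicative under disjoint union. A graph made of $n_a$ copies of each of the pairwise nonisomorphic connected graphs $\Gamma_a$ has $\prod_a n_a!\,|\Aut(\Gamma_a)|^{n_a}$ automorphisms. A graph with a distinguished vertex splits canonically into the component of that vertex and an arbitrary graph. Hence
\begin{equation} \label{eqn_connected}
Z(P)=\exp W(I,P), \qquad Z'(P)=W'(I,J;P)\,\exp W(I,P).
\end{equation}

When $P=0$, only graphs without edges contribute. A connected one is a single vertex $v$, and by \eqref{eqn_vertex} it contributes the component of $I$, or of $J$, of type $v$. Thus $W(I,0)=I$ and $W'(I,J;0)=J$, so that \eqref{eqn_connected} gives
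\[ Z(0)=\exp(I), \qquad Z'(0)=J\exp(I). \]

It remains to show that $\exp(\Delta_P)$ takes $Z(0)$ to $Z(P)$ and $Z'(0)$ to $Z'(P)$. Applying \eqref{eqn_Delta} $n$ times produces each set of $n$ disjoint pairs in $Y$ exactly $n!$ times. The order of the pairs does not matter, since disjoint transpositions commute and so do the operators $\iota^P_e$. Therefore
\[ \exp(\Delta_P)[\sigma,\phi]=\sum_\kappa[\sigma\kappa,\iota^P_\kappa\phi], \]
where $\kappa$ runs over the involutions of $Y$.

Now a graph is a pair $(G,\kappa)$, where $G$ is a graph without edges and $\kappa$ is an involution of its half-edges. For fixed $G$, the isomorphism classes of such pairs are the orbits of $\Aut(G)$ on involutions, and the stabilizer of $\kappa$ is $\Aut(G,\kappa)$. So
\[ \exp(\Delta_P)\frac{m_G(0)}{|\Aut(G)|}=\sum_\kappa\frac{m_{(G,\kappa)}(P)}{|\Aut(G)|}=\sum_{\text{orbits }[\kappa]}\frac{m_{(G,\kappa)}(P)}{|\Aut(G,\kappa)|}. \]
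Summing over $G$ gives $\exp(\Delta_P)Z(0)=Z(P)$. Replacing $G$ by $(G,v)$ gives the same statement for $Z'$.
\end{proof}

\section{Compatibility with the quantum master equation} \label{sec_QME}

We can now prove Theorem 5.16 of \cite{NCRBV} by Costello's calculation.

\begin{theorem}[Hamilton] \label{thm_main}
Let $\E$ be a free BV-theory equipped with a family of gauge-fixing operators. Fix $\varepsilon,L>0$ and an interaction $I$, and write $P:=P(\varepsilon,L)$ and $W:=W(I,P)$. Then
\begin{multline*}
(Q-\dR+\Delta_L)W+\tfrac{1}{2}\{W,W\}_L \\
=\sum_{(\Gamma,v)}\frac{\gamma^{g(\Gamma)}\nu^{b(\Gamma)}}{|\Aut(\Gamma,v)|}\,w_{(\Gamma,v)}\Bigl(I,(Q-\dR+\Delta_\varepsilon)I+\tfrac{1}{2}\{I,I\}_\varepsilon;P\Bigr),
\end{multline*}
with $(\Gamma,v)$ ranging over the isomorphism classes of connected stable ribbon graphs with a distinguished vertex. In particular, if $I$ solves the quantum master equation at scale $\varepsilon$, then $W$ solves it at scale $L$.
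\end{theorem}

\begin{proof}
We must show that $O_L(W)=W'(I,O_\varepsilon(I);P)$. Note that $O_\varepsilon(I)\in\Np$ by the count of heights in Lemma \ref{lem_embed}.

Since disjoint transpositions commute, \eqref{eqn_Delta} and \eqref{eqn_symbol} turn the identities \eqref{eqn_tensor} into
\begin{equation} \label{eqn_commute}
[\Delta_K,\Delta_{K'}]=0, \qquad [D,\Delta_K]=-\Delta_{\partial K}
\end{equation}
for all kernels $K$ and $K'$. By Lemma \ref{lem_homotopy} we get $[D,\Delta_P]=\Delta_\varepsilon-\Delta_L$. Both $\Delta_\varepsilon$ and $\Delta_L$ commute with $\Delta_P$, so $[D,\Delta_P^n]=n\Delta_P^{n-1}(\Delta_\varepsilon-\Delta_L)$ and
\begin{equation} \label{eqn_intertwine}
(D+\Delta_L)\exp(\Delta_P)=\exp(\Delta_P)(D+\Delta_\varepsilon).
\end{equation}

Let $S$ be any interaction and $t>0$. Two letters of $S^n$ lie either in the same factor or in different factors, so
\[ \Delta_t(S^n)=n(\Delta_tS)S^{n-1}+\tbinom{n}{2}\{S,S\}_t\,S^{n-2}. \]
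As $D$ is a derivation, it follows that
\begin{equation} \label{eqn_exp}
(D+\Delta_t)\exp(S)=O_t(S)\exp(S).
\end{equation}

Combining \eqref{eqn_intertwine} and \eqref{eqn_exp} with Proposition \ref{prop_Wick} gives
\begin{align*}
O_L(W)\exp(W)&=(D+\Delta_L)\exp(\Delta_P)\exp(I) \\
&=\exp(\Delta_P)\bigl(O_\varepsilon(I)\exp(I)\bigr)=W'(I,O_\varepsilon(I);P)\exp(W).
\end{align*}
Cancelling $\exp(W)$ proves the identity in $\B[[\lambda]]$, and hence in $\Np$ by Lemma \ref{lem_embed}. The last assertion holds because $W'(I,J;P)$ is linear in $J$.
\end{proof}

\begin{rem}
By \eqref{eqn_commute}, we have $\exp(\Delta_{P_2})\exp(\Delta_{P_1})=\exp(\Delta_{P_1+P_2})$ for any two propagators. Proposition \ref{prop_Wick} therefore also yields the group law
\[ W(W(I,P_1),P_2)=W(I,P_1+P_2), \]
which is proved in Theorem 3.30 of \cite{NCRGF} by a summation over subgraphs.
\end{rem}

\end{document}
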